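# A short proof of the Kunwar–Ou two-weight theorem for multilinear commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Bloom-type inequality of Kunwar and Ou for iterated commutators of multilinear Calderón–Zygmund operators, Haar multipliers and paraproducts. It covers the full range of exponents and improves the dependence on the weights. After a truncation, the commutator is bounded pointwise by a product in which each symbol has its own linear factor. Each such factor is estimated by an elementary inequality on a single cube. Apart from one step of linear algebra, the rest is the proof of the case without symbols.

## 1. The theorem

Cubes in $\mathbb R^n$ have sides parallel to the axes. We write $\ell(Q)$ for the side length and $\langle f\rangle_Q$ for the average over $Q$. For $1<r_1,\dots,r_k<\infty$ and $1/r=\sum_j 1/r_j$, put

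$$
[\vec w]_{A_{\vec r}}=\sup_Q\Big\langle\prod_j w_j^{r/r_j}\Big\rangle_Q\prod_j\big\langle w_j^{1-r_j'}\big\rangle_Q^{r/r_j'},
\qquad
\|b\|_{\mathrm{BMO}(\nu)}=\sup_Q\frac1{\nu(Q)}\int_Q|b-\langle b\rangle_Q| .
$$

We always have $[\vec w]_{A_{\vec r}}\ge1$. For $k=1$ this is the usual characteristic $[w]_{A_r}$.

As in [KO], $T$ is an $m$-linear operator of one of the following kinds, acting on $u=(u_1,\dots,u_m)$.

**Calderón–Zygmund operators.** Here $T$ is bounded from $L^{s_1}\times\dots\times L^{s_m}$ to $L^s$ for some $1<s_j<\infty$ with $1/s=\sum_j1/s_j$, and
$$Tu(x)=\int K(x,y)\prod_j u_j(y_j)\,dy\qquad\text{for } x\notin\bigcap_j\operatorname{supp}u_j .$$
With $\delta=\max_j|x-y_j|$, the kernel satisfies $|K(x,y)|\le C\delta^{-mn}$. Moving any one of its $m+1$ variables by $h$, where $|h|\le\delta/4$, changes $K$ by at most $C|h|^\eta\delta^{-mn-\eta}$, for a fixed $\eta>0$. In this case $\mathcal D$ denotes the standard dyadic grid.

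**Haar multipliers and paraproducts.** Here $\mathcal D$ is any dyadic grid, and
$$
Tu=\sum_{R\in\mathcal D}\Delta_Ru,\qquad
\Delta_Ru=\epsilon_R\,|R|^{-(k-1)/2}\,h_R^{\alpha_0}\prod_{j=1}^k(u_j,h_R^{\alpha_j}).
$$
The sequence $(\epsilon_R)$ is bounded. Each $h_R^{\alpha}$ is either a cancellative Haar function or $|R|^{-1/2}1_R$, and at least two of the types $\alpha_0,\dots,\alpha_k$ are cancellative. For a Haar multiplier, $k=m$. For a paraproduct, $k=m+1$, the type $\alpha_{m+1}$ is cancellative, and $u_{m+1}$ is a fixed function in $\mathrm{BMO}_{\mathcal D}$.

Let $[b,T]_i(f)=b\,Tf-T(f_1,\dots,bf_i,\dots,f_m)$. Given $I\subset\{1,\dots,m\}$ and symbols $(b_i)_{i\in I}$, let $T_{\mathbf b}$ be the operator obtained from $T$ by applying $[b_i,\cdot\,]_i$ for every $i\in I$. Put $J=\{1,\dots,m\}\setminus I$.

**Theorem.** *Let $1<p_1,\dots,p_m<\infty$ and $1/p=\sum_j1/p_j$. Put $\vec q=(p_j)_{j\in J}$ and $1/q=\sum_{j\in J}1/p_j$. Assume that*

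- *for $i\in I$, we have $\mu_i,\lambda_i\in A_{p_i}$ and $b_i\in\mathrm{BMO}(\nu_i)$, where $\nu_i=(\mu_i/\lambda_i)^{1/p_i}$;*
- *$\vec w=(\mu_j)_{j\in J}\in A_{\vec q}$, and $\lambda_j=\mu_j$ for $j\in J$.*

*Let $\nu_{\vec\lambda}=\prod_{j=1}^m\lambda_j^{p/p_j}$. Then for all bounded, compactly supported $f_1,\dots,f_m$,*
$$
\|T_{\mathbf b}f\|_{L^p(\nu_{\vec\lambda})}\lesssim C_0\prod_{i\in I}\|b_i\|_{\mathrm{BMO}(\nu_i)}\prod_{j=1}^m\|f_j\|_{L^{p_j}(\mu_j)},
$$
*where*
$$
C_0=[\vec w]_{A_{\vec q}}^{\max(1,\ \max_{j\in J}p_j'/q)}\ \prod_{i\in I}\big([\mu_i]_{A_{p_i}}[\lambda_i]_{A_{p_i}}\big)^{\max(1,\frac1{p_i-1})}.
$$
*The factor involving $\vec w$ is omitted if $J=\emptyset$. The implicit constant depends only on $n,m,\vec p$ and $T$.*

The commutator then extends by density. Exponents $p\le1$ are included.

This contains [KO, Theorem 1]. There $[\mu_i]_{A_{p_i}}$ has the same exponent as here, while $[\lambda_i]_{A_{p_i}}$ and $[\vec w]_{A_{\vec q}}$ have the exponents
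$$\tfrac1{p_i}\max(p_i,q,p_1',\dots,p_m')\qquad\text{and}\qquad\tfrac1q\max(q,p_1',\dots,p_m').$$
Ours are never larger. For example, if $\vec p=(2,10)$ and $I=\{1\}$, the exponent of $[\lambda_1]_{A_2}$ drops from $5$ to $1$.

## 2. Earlier proofs and what is new

The linear theorem is due to Bloom [B] for the Hilbert transform; see [ST, HLW] for general singular integrals. Lerner, Ombrosi and Rivera-Ríos [LOR] found a sparse proof, which gives the constant above for $m=1$.

Kunwar and Ou extended that proof to the multilinear setting. To my knowledge theirs is the simplest existing route to the Theorem. It has four steps.

1. It uses endpoint bounds for maximal truncations of $T$. These are imported for singular integrals and proved separately for dyadic operators.
2. A stopping-time argument on the expanded commutator produces $2^{|I|}$ kinds of sparse operators on $3^n$ grids.
3. The sparse families are repeatedly enlarged, by [LOR, Lemma 5.1], to resolve the oscillations of the symbols.
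4. The resulting compositions of linear and multilinear sparse operators are estimated using the linear Bloom bound of [LOR] and the theorem of Li, Moen and Sun [LMS].

Li [Li] later treated a larger class of weights, which we do not consider. His proof retains the domination and enlargement steps and adds further weighted BMO theory.

The proof below uses no maximal truncations, shifted grids, enlargement of sparse families, or compositions of sparse operators. It also does not assume the linear Bloom theorem. The contribution is this proof and the improved constant. Two steps account for the gain.

- **Complete factorization.** Inequality (3) separates every symbol from the other symbols and from the multilinear weight. One application of Hölder's inequality then replaces the analysis of the $2^{|I|}$ mixed operators. In [KO], only the factors with the oscillation outside the average are separated in this way.
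- **A one-cube inequality.** Lemma 1 stops on the function rather than on the symbol. Its right-hand side involves no sparse family, so there is nothing to enlarge.

The supporting ideas are known. Lemma 1 is a form of weighted $H^1$–BMO duality (compare [GC]), proved with the classical principal cubes. Proposition A is a scalar form of the convex body domination of [NPTV], which was established for multilinear singular integrals in [KN]. We prove it with the stopping rule of [LO, LLO]. That convex body domination controls commutators was observed in [IPR, IPT]; see also [H2] and [LL], the latter of which also uses Auerbach bases. Proposition B is the estimate of [LMS], proved with centred maximal functions as in [Le].

All three statements are proved in full below. The proof of the Theorem quotes only the following standard facts, in which $M$ is the Hardy–Littlewood maximal operator over cubes and $1<s<\infty$.

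- **(F1)** A Calderón–Zygmund operator extends boundedly from $(L^1)^m$ to $L^{1/m,\infty}$ [GT].
- **(F2)** $M$ has weak type $(1,1)$, and $\|M\|_{L^s(w)\to L^s(w)}\le C_{n,s}[w]_{A_s}^{1/(s-1)}$ [Bu].
- **(F3)** For any weight $\sigma$, the maximal operator $M_\sigma$ formed with $\sigma$-averages over centred cubes has norm at most $C_{n,s}$ on $L^s(\sigma)$ (Besicovitch).
- **(F4)** For cancellative $\alpha$ and $Q\in\mathcal D$, we have $\sum_{R\subset Q}|(g,h_R^\alpha)|^2\le C_n\|g\|_{\mathrm{BMO}_{\mathcal D}}^2|Q|$ (John–Nirenberg).

## 3. Proof of the Theorem

### 3.1. Two statements without symbols

A family $\mathcal S\subset\mathcal D$ is *sparse* if there are pairwise disjoint sets $E_Q\subset Q$, $Q\in\mathcal S$, with $|E_Q|\ge|Q|/2$. For a tuple $u$ of any length, write
$$
[u]_Q=\prod_j\langle|u_j|\rangle_{3Q},\qquad \mathcal Au=\sum_{Q\in\mathcal S}[u]_Q\,1_{3Q}.
$$

Let $L^1_c$ be the space of integrable functions with compact support. For $u\in(L^1_c)^m$ and $Q\in\mathcal D$, define a function on $Q$ by
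$$
T_Qu=T(u_11_{3Q},\dots,u_m1_{3Q})\qquad\text{or}\qquad T_Qu=\sum_{R\subset Q}\Delta_Ru,
$$
in the Calderón–Zygmund and dyadic cases respectively. The series converges in measure, as the proof of Lemma 3 shows.

Let $\mathcal D_N$ be the partition of $\mathbb R^n$ into the cubes of $\mathcal D$ with $2^N\le\ell(Q)<2^{N+1}$. Then
$$
T^Nu:=\sum_{Q\in\mathcal D_N}1_Q\,T_Qu\ \longrightarrow\ Tu\qquad\text{a.e. as }N\to\infty. \tag{1}
$$
In the first case this holds because, as $Q\ni x$ grows, $3Q$ eventually contains all the supports. In the second it holds because $|\Delta_Ru|\lesssim|R|^{-m}1_R\prod_{j\le m}\|u_j\|_1$.

Let $V\subset L^1_c$ be a finite-dimensional space, and put $V_Q=\{v1_{3Q}:v\in V\}$. The function $T_Qu$ depends only on the functions $u_j1_{3Q}$. We fix its pointwise representatives for tuples from a basis of $V_Q$ and extend multilinearly. Thus $u\mapsto T_Qu(x)$ is multilinear on $V^m$ for each $x\in Q$.

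**Proposition A.** *For each such $V$ and each $N$ there is a sparse family $\mathcal S$ such that, for every $x$ outside one null set,*
$$
|T^Nu(x)|\le C\sum_{Q\in\mathcal S}[u]_Q1_Q(x)\qquad\text{for all }u\in V^m.
$$
*The constant $C$ depends only on $n,m,T$ and $\dim V$.*

**Proposition B.** *Let $1<r_1,\dots,r_k<\infty$, $1/r=\sum_j1/r_j$ and $\vec w\in A_{\vec r}$. Put $w=\prod_jw_j^{r/r_j}$ and $\gamma=\max(r,r_1',\dots,r_k')$. Then, uniformly over sparse families,*
$$
\|\mathcal Au\|_{L^r(w)}\lesssim[\vec w]_{A_{\vec r}}^{\gamma/r}\prod_{j=1}^k\|u_j\|_{L^{r_j}(w_j)} .
$$

These are proved in Sections 4 and 5.

### 3.2. One symbol

**Lemma 1.** *For every weight $\nu$, every cube $R$ and every measurable $f\ge0$,*
$$
\int_R|b-\langle b\rangle_R|\,f\le2^{n+2}\|b\|_{\mathrm{BMO}(\nu)}\int_R\nu\,Mf .
$$

*Proof.* By monotone convergence we may assume that $f$ is bounded. We may also assume $\langle f\rangle_R>0$. Call the left-hand side $\Phi(R)$.

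Let $P$ run over the maximal dyadic subcubes of $R$ with $\langle f\rangle_P>2\langle f\rangle_R$. Then $\langle f\rangle_P\le2^{n+1}\langle f\rangle_R$, and $f\le2\langle f\rangle_R$ a.e. on the rest of $R$. The triangle inequality gives
$$\int_P|b-\langle b\rangle_R|f\le\Phi(P)+\langle f\rangle_P\int_P|b-\langle b\rangle_R| .$$
Therefore
$$
\Phi(R)\le2^{n+1}\langle f\rangle_R\int_R|b-\langle b\rangle_R|+\sum_P\Phi(P)
\le 2^{n+1}\|b\|_{\mathrm{BMO}(\nu)}\langle f\rangle_R\,\nu(R)+\sum_P\Phi(P).
$$

Iterate this inequality. The averages at least double at each step and $f$ is bounded, so the iteration ends after finitely many generations. If $\mathcal F$ is the family of all cubes that occur, including $R$, then
$$\Phi(R)\le2^{n+1}\|b\|_{\mathrm{BMO}(\nu)}\int_R\nu\sum_{P\in\mathcal F}\langle f\rangle_P1_P .$$
By the same doubling, the last sum is at most $2Mf$. ∎

For a sparse family $\mathcal S$, define
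$$
\mathcal B_bf(x)=\sum_{Q\in\mathcal S}\big\langle|b(x)-b|\,|f|\big\rangle_{3Q}\,1_Q(x).
$$

**Lemma 2.** *Let $1<s<\infty$, $\mu,\lambda\in A_s$, $\nu=(\mu/\lambda)^{1/s}$ and $\theta=\max(1,\frac1{s-1})$. Then*
$$
\|\mathcal B_bf\|_{L^s(\lambda)}\lesssim\big([\mu]_{A_s}[\lambda]_{A_s}\big)^\theta\,\|b\|_{\mathrm{BMO}(\nu)}\|f\|_{L^s(\mu)} .
$$

*Proof.* Let $f,g\ge0$. The triangle inequality and Lemma 1 give
$$
\begin{aligned}
\int g\,\mathcal B_bf
&\le\sum_{Q\in\mathcal S}\Big(\langle f\rangle_{3Q}\int_{3Q}|b-\langle b\rangle_{3Q}|\,g+\langle g\rangle_{3Q}\int_{3Q}|b-\langle b\rangle_{3Q}|\,f\Big)\\
&\lesssim\|b\|_{\mathrm{BMO}(\nu)}\int\nu\,\big(\mathcal Af\cdot Mg+Mf\cdot\mathcal Ag\big).
\end{aligned}\tag{2}
$$

Put $\tau=\lambda^{1-s'}$, so that $\nu=\mu^{1/s}\tau^{1/s'}$ and $[\tau]_{A_{s'}}=[\lambda]_{A_s}^{1/(s-1)}$. By (F2) and Proposition B with $k=1$, both $M$ and $\mathcal A$ have norm $\lesssim[\mu]_{A_s}^\theta$ on $L^s(\mu)$. On $L^{s'}(\tau)$, both have norm $\lesssim[\tau]_{A_{s'}}^{\max(1,s-1)}=[\lambda]_{A_s}^\theta$.

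Apply Hölder's inequality in (2) and take the supremum over $\|g\|_{L^{s'}(\tau)}\le1$. ∎

### 3.3. Factorization

Applying (1) to each term of the commutator gives $(T^N)_{\mathbf b}f\to T_{\mathbf b}f$ a.e. By Fatou's lemma, it suffices to bound $(T^N)_{\mathbf b}f$ uniformly in $N$.

Let $V$ be spanned by $f_1,\dots,f_m$ and the functions $b_if_i$, $i\in I$. Then $V\subset L^1_c$ and $\dim V\le2m$. For each $x$, define $u^x\in V^m$ by
$$u^x_i=(b_i(x)-b_i)f_i\quad(i\in I),\qquad u^x_j=f_j\quad(j\in J).$$
By multilinearity, $(T^N)_{\mathbf b}f(x)=T^Nu^x(x)$ a.e.

Proposition A holds for all of $V^m$ at once, so we may apply it at the point $x$ to the tuple $u^x$. A sum of products of nonnegative numbers is at most the product of the sums. Hence, for a.e. $x$,
$$
|(T^N)_{\mathbf b}f(x)|\lesssim\sum_{Q\in\mathcal S}[u^x]_Q1_Q(x)\le\mathcal A\big((f_j)_{j\in J}\big)(x)\,\prod_{i\in I}\mathcal B_{b_i}f_i(x), \tag{3}
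$$
where the factor with $\mathcal A$ is absent if $J=\emptyset$.

Put $w=\prod_{j\in J}\mu_j^{q/p_j}$. Then $1/p=1/q+\sum_{i\in I}1/p_i$ and $\nu_{\vec\lambda}^{1/p}=w^{1/q}\prod_{i\in I}\lambda_i^{1/p_i}$. Hölder's inequality, which in this form holds for all positive exponents, gives
$$
\|(T^N)_{\mathbf b}f\|_{L^p(\nu_{\vec\lambda})}\lesssim\big\|\mathcal A\big((f_j)_{j\in J}\big)\big\|_{L^q(w)}\prod_{i\in I}\|\mathcal B_{b_i}f_i\|_{L^{p_i}(\lambda_i)} .
$$
Proposition B bounds the first factor and Lemma 2 bounds the others. The resulting constant is $C_0$. ∎

## 4. Proof of Proposition A

Put
$$M_Qu=\prod_{j=1}^mM(u_j1_{3Q}),\qquad G_Qu=|T_Qu|+M_Qu .$$
We need two routine properties of $T$.

**Lemma 3.** *Let $u\in(L^1_c)^m$, and let $P\subset Q$ be cubes of $\mathcal D$.*

*(a) For each $\varepsilon>0$ there is a constant $L$, independent of $u$ and $Q$, such that*
$$|\{x\in Q:G_Qu(x)>L[u]_Q\}|\le\varepsilon|Q| .$$

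*(b) The function $D=T_Qu-T_Pu$ satisfies $|D(x)-D(z)|\lesssim M_Qu(z)$ for all $x,z\in P$ outside a null set.*

*Proof.* In (a) we may assume $\langle|u_j|\rangle_{3Q}=1$ for $j=1,\dots,m$. The weak type of $M$ handles $M_Qu$, so only $T_Qu$ needs attention.

*Calderón–Zygmund operators.* Part (a) follows from (F1).

For (b), split $u_j1_{3Q}=u_j1_{3P}+u_j1_{3Q\setminus3P}$. The kernel representation, extended to integrable inputs by (F1) and approximation, gives
$$D(x)=\int_{(3Q)^m\setminus(3P)^m}K(x,y)\prod_ju_j(y_j)\,dy\qquad\text{for a.e. }x\in P .$$
Let $x,z\in P$, let $y$ lie in this region, and put $\delta=\max_j|z-y_j|\ge\ell(P)$. Then
$$|K(x,y)-K(z,y)|\lesssim\ell(P)^\eta\delta^{-mn-\eta}.$$
This follows from the smoothness condition if $\delta\ge4\sqrt n\,\ell(P)$, and from the size condition otherwise. So the region $2^a\ell(P)\le\delta<2^{a+1}\ell(P)$ contributes $\lesssim2^{-a\eta}M_Qu(z)$ to $|D(x)-D(z)|$. Sum over the integers $a\ge0$.

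*Dyadic operators.* Part (b) is immediate, because $D=\sum_{P\subsetneq R\subset Q}\Delta_Ru$ is constant on $P$.

For (a), we first note that for bounded inputs
$$\|T_Qv\|_{L^1(Q)}\lesssim|Q|\prod_{j=1}^m\|v_j\|_\infty. \tag{4}$$
To see this, pair $T_Qv$ with a bounded function $v_0$. Apply the Cauchy–Schwarz and Bessel inequalities in two cancellative slots. For a paraproduct, let one of them be the BMO slot and use (F4) there. In the other $k-1$ slots use $|(v_j,h_R^{\alpha_j})|\le|R|^{1/2}\|v_j\|_\infty$. Applied to tails, the same estimate shows that the series converges in $L^1(Q)$.

Now let $t>3^nm$. Let $\Omega$ be the union of the maximal dyadic subcubes of $Q$ on which the average of $\sum_{j\le m}|u_j|$ exceeds $t$. Then $|\Omega|\le3^nm|Q|/t$. Obtain $v_j$ from $u_j1_Q$ by replacing it with its average on each of these cubes, so that $\|v_j\|_\infty\le2^nt$.

If $R\subset Q$ is not contained in $\Omega$, then every $h_R^\alpha$ is constant on each of the maximal cubes, and so $\Delta_Ru=\Delta_Rv$. Thus the series for $T_Qu$ and $T_Qv$ agree term by term on $Q\setminus\Omega$. Since $t$ is arbitrary, the series for $T_Qu$ converges in measure. By (4),
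$$|\{x\in Q:|T_Qu(x)|>L\}|\lesssim(1/t+t^m/L)\,|Q| .$$
Choose first $t$ and then $L$ large. ∎

*Proof of Proposition A.* Discard a null set so that, at the remaining points, $Mv$ is finite for all $v\in V$, and Lemma 3(b) holds for all $P\subset Q$ and all $u$ in a countable dense subset of $V^m$. Both sides of that inequality are continuous in $u$, so it then holds for all $u\in V^m$.

*One exceptional set for each cube.* Give $V_Q$ the norm $\langle|v|\rangle_{3Q}$. Choose a basis of unit vectors $e_1,\dots,e_d$ that maximizes the absolute value of the determinant (an Auerbach basis). By Cramer's rule, the coordinates of any vector are bounded by its norm. Expanding each $u_j1_{3Q}$ in this basis gives
$$G_Qu\le[u]_Q\sum_{a_1,\dots,a_m=1}^dG_Q(e_{a_1},\dots,e_{a_m}).$$
Apply Lemma 3(a) to these $d^m$ tuples. We obtain a set $B_Q\subset Q$ with $|B_Q|\le2^{-n-2}|Q|$ such that
$$G_Qu(x)\lesssim[u]_Q\qquad\text{for all }x\in Q\setminus B_Q\text{ and all }u\in V^m. \tag{5}$$

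*The sparse family.* Call the maximal dyadic cubes $P\subset Q$ with $|P\cap B_Q|>2^{-n-1}|P|$ the *successors* of $Q$. They cover $B_Q$ up to a null set, and their total measure is at most $2^{n+1}|B_Q|\le|Q|/2$.

Let $\mathcal S$ consist of the cubes of $\mathcal D_N$, their successors, the successors of these, and so on. This family is sparse, with $E_Q$ equal to $Q$ minus its successors.

*The estimate.* Let $P$ be a successor of $Q$. By maximality, $|P\cap B_Q|\le|P|/2$. Since $|B_P|<|P|/2$, we can choose a point $z\in P\setminus(B_Q\cup B_P)$ outside the discarded null set. By Lemma 3(b) and (5), for a.e. $x\in P$ and all $u\in V^m$,
$$
|T_Qu(x)-T_Pu(x)|\lesssim|T_Qu(z)|+|T_Pu(z)|+M_Qu(z)\lesssim[u]_Q+[u]_P. \tag{6}
$$

For a.e. $x$, the cubes of $\mathcal S$ containing $x$ form a finite chain $Q_0\supset\dots\supset Q_l$, with $Q_0\in\mathcal D_N$ and $x\notin B_{Q_l}$. By (5) and (6),
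$$
|T^Nu(x)|\le\sum_{a<l}|T_{Q_a}u(x)-T_{Q_{a+1}}u(x)|+|T_{Q_l}u(x)|\lesssim\sum_{a\le l}[u]_{Q_a}.
$$
This is the required bound. ∎

## 5. Proof of Proposition B

For a weight $\sigma$ and $Q\in\mathcal S$, put $\rho_\sigma=\sigma(5Q)/\sigma(E_Q)\ge1$, suppressing the dependence on $Q$. Every $x\in Q$ is the centre of a cube lying between $3Q$ and $5Q$. Hence, for $1<s<\infty$,
$$
\int_{3Q}|\phi|\,\sigma\le\rho_\sigma\int_{E_Q}(M_\sigma\phi)\,\sigma\le\rho_\sigma\,\sigma(E_Q)^{1/s'}a_Q, \tag{7}
$$
where $a_Q=\|1_{E_Q}M_\sigma\phi\|_{L^s(\sigma)}$. The sets $E_Q$ are disjoint, so (F3) gives $\|(a_Q)\|_{\ell^s}\lesssim\|\phi\|_{L^s(\sigma)}$.

We claim that
$$
\|\mathcal Au\|_{L^r(w)}\lesssim\Big\|\Big([u]_Q\,\rho_w^{\gamma/r}\,w(E_Q)^{1/r}\Big)_{Q\in\mathcal S}\Big\|_{\ell^r}. \tag{8}
$$
If $r\le1$, this follows from $\|\mathcal Au\|_{L^r(w)}^r\le\sum_Q[u]_Q^r\,w(3Q)$ and $\gamma\ge1$. If $r>1$, pair $\mathcal Au$ with $\phi w$, where $\|\phi\|_{L^{r'}(w)}\le1$. Then use (7) with $\sigma=w$ and $s=r'$, Hölder's inequality for sequences, and $\gamma\ge r$.

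Next let $\sigma_j=w_j^{1-r_j'}$, and apply (7) with $\sigma=\sigma_j$, $s=r_j$ and $\phi=u_j/\sigma_j$. The resulting sequences satisfy $\|(a_{j,Q})\|_{\ell^{r_j}}\lesssim\|u_j\|_{L^{r_j}(w_j)}$. Since $\gamma\ge r_j'$, the entry indexed by $Q$ in (8) is at most
$$
H_Q\Big(\rho_w^{1/r}\prod_j\rho_{\sigma_j}^{1/r_j'}\Big)^{\gamma}\prod_ja_{j,Q},
\qquad
H_Q=\frac{w(E_Q)^{1/r}\prod_j\sigma_j(E_Q)^{1/r_j'}}{|E_Q|^k}.
$$

We have $w^{1/r}\prod_j\sigma_j^{1/r_j'}=1$ and $1/r+\sum_j1/r_j'=k$. Hölder's inequality on $E_Q$ therefore gives $H_Q\ge1$, so $H_Q\le H_Q^\gamma$. The entry is thus at most
$$
\bigg(\frac{w(5Q)^{1/r}\prod_j\sigma_j(5Q)^{1/r_j'}}{|E_Q|^k}\bigg)^{\gamma}\prod_ja_{j,Q}\lesssim[\vec w]_{A_{\vec r}}^{\gamma/r}\prod_ja_{j,Q}.
$$
Hölder's inequality for sequences completes the proof. ∎

## 6. Two remarks

**Dyadic symbols.** For Haar multipliers and paraproducts, Sections 3 and 4 work with $Q$ in place of $3Q$. Lemma 1 then involves only cubes of $\mathcal D$. So $b_i\in\mathrm{BMO}_{\mathcal D}(\nu_i)$ suffices, as noted in [KO].

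**Higher order.** Corollary 2.1 of [KO] allows each slot $i\in I$ to carry further symbols in unweighted BMO, provided $p\ge1$. The factorization gives it for every $p$; compare [Li].

Work with the dense class of inputs for which all the relevant products of symbols with $f_i$ are integrable, and include these products in $V$. Fix a slot $i$ and drop its index from $b_i,f_i,\mu_i,\lambda_i$. By linearity, we may take its extra symbols $a_1,\dots,a_l$ to be real and of BMO norm one. For $\kappa>0$ and real $t$ we have $|t|\le\kappa^{-1}(e^{\kappa t}+e^{-\kappa t})$. The factor of this slot in (3) becomes
$$
\sum_{Q\in\mathcal S}\Big\langle|b(x)-b|\prod_{j=1}^l|a_j(x)-a_j|\,|f|\Big\rangle_{3Q}1_Q(x)
\le\kappa^{-l}\sum_{a=\pm a_1\pm\dots\pm a_l}e^{\kappa a(x)}\,\mathcal B_b(e^{-\kappa a}f)(x).
$$

It is known that $[e^\psi w]_{A_s}\le C_{n,s}[w]_{A_s}$ whenever $\psi$ is real and $\|\psi\|_{\mathrm{BMO}}$ is small enough in terms of $n$, $s$ and $[w]_{A_s}$; see [H1]. For small $\kappa$, Lemma 2 therefore applies to the weights $e^{p_i\kappa a}\mu$ and $e^{p_i\kappa a}\lambda$, whose quotient is still $\mu/\lambda$. It bounds each term from $L^{p_i}(\mu)$ to $L^{p_i}(\lambda)$, and Hölder's inequality concludes as before.
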